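\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{A short proof for the reconfiguration of plane trees in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flip turns a non-crossing spanning tree into another one by exchanging a single edge. Bousquet, De Meyer, Pierron and Wesolek proved that any two non-crossing spanning trees $T,T'$ on points in convex position are connected by at most $c\,|T\setminus T'|$ flips, where $c=\frac1{12}(22+\sqrt2)\approx1.95$. Later work lowered the bound in terms of the number of points, but not the bound in terms of $|T\setminus T'|$ alone.

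We give a short, self-contained proof of their theorem, with the better constant $\frac{15}{8}$. We pair the edges of the two trees as Bjerkevik, Kleist, Ueckerdt and Vogtenhuber do, and then halve the set of pairs three times. Each remaining pair can be exchanged in one flip, and every other pair in two.
\end{abstract}

\section{Introduction}

Throughout the paper, $C$ is a set of $n$ points in convex position in the plane, and edges are straight segments between points of $C$. A spanning tree on $C$, regarded as a set of edges, is \emph{non-crossing} if no two of its edges cross. A \emph{flip} replaces one edge of such a tree by another edge, in such a way that the result is again a non-crossing spanning tree. A \emph{flip sequence} is a succession of flips, and its \emph{length} is the number of flips. For two trees $T,T'$ we write $\delta(T,T')=|T\setminus T'|$. Each flip creates only one edge, so going from $T$ to $T'$ takes at least $\delta(T,T')$ flips.

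\subsection{Flips between non-crossing spanning trees}

The bound of $2n-4$ flips, due to Avis and Fukuda~\cite{AF}, holds even for points in general position. For convex position, Hernando et al.~\cite{HHMMN} constructed pairs of trees that need $\lfloor\frac32n\rfloor-5$ flips. Aichholzer et al.~\cite{ABB} obtained the upper bound $2\delta-\Omega(\log\delta)$, where $\delta=\delta(T,T')$, and Bousquet et al.~\cite{BGNP} obtained $2n-\Omega(\sqrt n)$. The leading constant was first brought below $2$ by Bousquet, De Meyer, Pierron and Wesolek~\cite{BDPW}, whose main theorem gives a flip sequence of length at most
\[
c\cdot\delta(T,T'),\qquad\text{where } c=\tfrac1{12}(22+\sqrt2)\approx1.95 .
\]

Bjerkevik, Kleist, Ueckerdt and Vogtenhuber~\cite{BKUV} then proved the bound $\frac53n-3$. Their finer estimate is $\frac53\delta+\frac23b-\frac43$, where $b$ counts the convex hull edges that belong to both trees. It does not imply the theorem of~\cite{BDPW}, since it is below $2\delta$ only when $b<\frac12\delta+2$. To our knowledge, the argument of~\cite{BDPW} has so far been the only proof of a bound $(2-\varepsilon)\delta$ for all pairs of trees.

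\paragraph{A simpler proof of the upper bound.}

We prove the following statement. It contains the main theorem of~\cite{BDPW}, because $\frac{15}8<\frac{23}{12}<c$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Any two non-crossing spanning trees $T,T'$ on $n$ points in convex position are connected by a flip sequence of length at most $\frac{15}{8}\,\delta(T,T')$ that never removes an edge of $T\cap T'$. In particular, $\frac{15}8(n-1)$ flips always suffice.
\end{restatable}

The proof in~\cite{BDPW} selects a side of a chord that is extremal for a real parameter, and prepares it in two rounds. It then matches the two trees on that side by an induction with a case analysis on degrees, and finally optimizes the parameter. We need none of these steps.

Our proof runs as follows. After cutting along common chords, we view the edges as intervals on a line and pair the edges of $T$ with those of $T'$. Any edge can be moved to its partner in two flips, by way of the convex hull. We find one eighth of the pairs for which a single flip is enough, by making three binary choices: a direction of the line, a color class of a $2$-coloring, and which edge of a pair reaches further to the right. The proof uses no outside result, and it produces the flip sequence in polynomial time.

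\paragraph{What is borrowed and what is new.}

The closest earlier work is~\cite{BKUV}, and we use its framework. The pairing of edges through the gaps between consecutive points is theirs. So is the plan of parking some edges in their gaps and flipping the others directly in a suitable order. Our Lemmas~\ref{lem:code} and~\ref{lem:park} are versions of these tools, which we reprove, and our direct sets correspond to the acyclic sets of their conflict graph. Parking on the convex hull already occurs in~\cite{ABB}, and the reduction in Lemma~\ref{lem:chord} is the one used in~\cite{BDPW}.

The new ingredient is Lemma~\ref{lem:eighth}. In~\cite{BKUV}, direct flips are sought only among the pairs whose two edges each share an endpoint with their gap. These pairs are divided into three acyclic classes. Edges sharing no endpoint with their gap are paid for by convex hull edges, common ones included, and this is the source of the term $\frac23b$. Lemma~\ref{lem:eighth} applies to all pairs at once, so no such charging is needed. Sorting pairs by the direction and relative length of their edges, as we do in its first and last steps, has precedents in~\cite{BKUV} and~\cite{ADV}.

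It is shown in~\cite{BDPW} that the constant in Theorem~\ref{thm:main} cannot be smaller than $\frac53$. We do not settle the question raised there.

\begin{question}[\cite{BDPW}]
Can $\frac{15}8$ be replaced by $\frac53$ in the bound of Theorem~\ref{thm:main}, if common edges are allowed to move?
\end{question}

\subsection{Related work}

\paragraph{Lower bounds and shortest sequences.}
In terms of $n$, the lower bound was raised to $\frac{14}9n-O(1)$ in~\cite{BKUV} and to $(\frac{11}7-o(1))n$ by Bjerkevik et al.~\cite{BDKUV}, who also proved that computing a shortest flip sequence is NP-hard in convex position. Aichholzer et al.~\cite{ADKRV1,ADKRV2} showed that a shortest sequence may have to park edges away from the convex hull, and even to remove a common edge. The sequences constructed here do neither, except that an edge may be parked next to a common chord, on the hull of one of its sides; they are not shortest in general.

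\paragraph{Restricted flips.}
One may require that the two exchanged edges do not cross, or that they share an endpoint. Aichholzer, Dorfer and Vogtenhuber~\cite{ADV} proved upper bounds of $\frac53n-O(1)$ and $\frac74(n-1)$ in these two models. Theorem~\ref{thm:main} extends to neither of them, since there are pairs of trees that need $2\delta$ and $\frac73\delta$ such flips respectively~\cite{BDPW}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} describes non-crossing spanning trees as families of intervals. Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main}.

\section{Basic definitions and observations}\label{sec:prelim}

An edge of the convex hull of $C$ is a \emph{border edge}, and any other edge is a \emph{chord}. The two \emph{sides} of a chord are the sets of points of $C$ in the two closed half-planes that it bounds.

Number the points $p_1,\dots,p_n$ along the convex hull. The integers $1,\dots,n-1$ are called \emph{gaps}. We picture them from left to right, with the gap $g$ between $p_g$ and $p_{g+1}$. For $i<j$, we identify the edge $p_ip_j$ with the interval of gaps $[i,j-1]=\{i,\dots,j-1\}$. With this convention:
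\begin{itemize}
\item the edges containing $g$ are those that join $\{p_1,\dots,p_g\}$ to $\{p_{g+1},\dots,p_n\}$;
\item two edges are non-crossing if and only if, as intervals, they are disjoint or nested;
\item the border edges other than $p_1p_n$ are the singletons $\{g\}$.
\end{itemize}

A \emph{labeled edge} is an edge together with one of its gaps, called its \emph{label}. We write the label as a subscript, so that $g\in I_g$. Two labeled edges $I_g$ and $J_h$ with $g\ne h$ are \emph{consistent} if
\[
I_g\cap J_h=\emptyset,\qquad\text{or}\qquad I_g\subseteq J_h\setminus\{h\},\qquad\text{or}\qquad J_h\subseteq I_g\setminus\{g\}.
\]
The next two facts are read off from this definition.

\begin{observation}\label{ob:single}
The singleton $\{g\}$, labeled $g$, is consistent with every edge that has another label.
\end{observation}

\begin{observation}\label{ob:nest}
If $I_g$ and $J_h$ are consistent and $h\in I_g$, then $J_h\subseteq I_g\setminus\{g\}$. In particular, the whole interval $J_h$ lies on the same side of $g$ as $h$.
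\end{observation}

A \emph{code} is a sequence $(I_1,\dots,I_{n-1})$ of pairwise consistent labeled edges, one for each gap (see Figure~\ref{fig:code}). The following is a reformulation of~\cite[Lemma~3.1]{BKUV}.

\begin{figure}[hbtp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[gray,dotted] (1,0) -- (8,0);
\foreach \a/\b in {1/2,3/4,5/6,7/8}
  \draw[very thick] (\a,0) -- (\b,0);
\foreach \a/\b/\g/\h in {3/6/4/0.8,2/6/2/1.6,2/7/6/2.4}
  \draw[thick] (\a,0) .. controls (\a,\h) and (\b,\h) .. node[above,inner sep=1pt] {\small $I_{\g}$} (\b,0);
\foreach \a/\b/\g/\h in {1/4/2/0.8,5/8/6/0.8,4/8/4/1.7}
  \draw[thick,red] (\a,0) .. controls (\a,-\h) and (\b,-\h) .. node[below,inner sep=1pt] {\small $I'_{\g}$} (\b,0);
\foreach \i in {1,...,8}
  \fill (\i,0) circle (2pt);
\foreach \g in {1,...,7}
  \node[gray] at (\g+0.5,0.17) {\scriptsize $\g$};
\node at (0.65,0) {$p_1$};
\node at (8.35,0) {$p_8$};
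\end{tikzpicture}
\end{center}
\caption{Codes of two trees $T$ (above) and $T'$ (below) that share four border edges. For instance, $I_2=[2,5]$ and $I'_2=[1,3]$. This is the pair from~\cite{BDPW} that needs five flips although $\delta(T,T')=3$.}
\label{fig:code}
\end{figure}

\begin{lemma}\label{lem:code}
A set of edges is a non-crossing spanning tree if and only if it is the set of entries of a code.
\end{lemma}

\begin{proof}
Consistent edges are distinct and non-crossing, so a code has $n-1$ distinct, pairwise non-crossing entries. Suppose that some of them form a cycle, and let $I_g$ be a largest interval in it. The cycle passes between $\{p_1,\dots,p_g\}$ and the other points at least twice, so it has a second edge $I_h$ containing $g$. By Observation~\ref{ob:nest}, $I_h$ is larger than $I_g$, a contradiction. Hence the entries form a spanning tree.

Conversely, let $T$ be a non-crossing spanning tree. Each gap $g$ lies in some edge of $T$, and the edges of $T$ containing $g$ are nested. Let $I_g$ be the smallest of them. Suppose that $I_g=I_h$ with $g<h$. Some edge of $T$ joins $\{p_{g+1},\dots,p_h\}$ to the other points, and it contains exactly one of $g$ and $h$. But an edge of $T$ containing one of them contains $I_g=I_h$, and so contains both. Thus $I_1,\dots,I_{n-1}$ are distinct, and they are all the edges of $T$. If two of them intersect, they are nested, say $I_g\subsetneq I_h$. Then $h\notin I_g$ by the choice of $I_h$, so the two edges are consistent.
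\end{proof}

\section{Upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:main}. Section~\ref{sec:min} removes the common chords. Section~\ref{sec:direct} defines direct sets of gaps and shows that each element of such a set saves one flip. Section~\ref{sec:large} finds a large direct set, and Section~\ref{sec:count} concludes.

\subsection{Reduction to trees without common chords}\label{sec:min}

A \emph{minimal counterexample} is a pair of trees that violates Theorem~\ref{thm:main} on as few points as possible.

\begin{lemma}\label{lem:chord}
The two trees of a minimal counterexample share no chord.
\end{lemma}

\begin{proof}
Suppose that they share a chord $e$. No edge of either tree crosses $e$, so each tree is the union of two non-crossing spanning trees, one on each side of $e$, whose only common edge is $e$. Conversely, every such union is a non-crossing spanning tree on $C$. Both sides have fewer than $n$ points, so the theorem holds on each. Since $e$ is never removed, we can perform the two resulting flip sequences one after the other. The values of $\delta$ on the two sides add up to its value for the whole pair, so the pair satisfies the theorem, a contradiction.
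\end{proof}

\subsection{Direct sets}\label{sec:direct}

In this subsection and the next, $T$ and $T'$ are any two non-crossing spanning trees, with codes $(I_g)$ and $(I'_g)$, and
\[
D=\{g: I_g\ne I'_g\}.
\]
A set $S\subseteq D$ is \emph{direct} if it has a linear order $\prec$ such that $I'_g$ and $I_h$ are consistent whenever $g\prec h$.

\begin{lemma}\label{lem:park}
If $S$ is direct, then at most $2|D|-|S|$ flips transform $T$ into $T'$, and they remove no edge $I_g$ with $g\notin D$.
\end{lemma}

\begin{proof}
Starting from the code of $T$, change one entry at a time, in three phases:
\begin{enumerate}
\item for each $g\in D\setminus S$, replace $I_g$ by $\{g\}$;
\item for each $g\in S$, in the order $\prec$, replace $I_g$ by $I'_g$;
\item for each $g\in D\setminus S$, replace $\{g\}$ by $I'_g$.
\end{enumerate}
After these $2|D|-|S|$ steps we have the code of $T'$. At any moment, consider two entries, neither of which is a singleton. Either they belong to the same one of the two given codes, or we are in the second phase and they are $I'_g$ and $I_h$ with $g\prec h$ in $S$. In both cases they are consistent. By Observation~\ref{ob:single}, we therefore have a code at all times. By Lemma~\ref{lem:code}, each step is a flip or changes nothing.
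\end{proof}

\subsection{Obtaining a large direct set}\label{sec:large}

\begin{lemma}\label{lem:eighth}
There is a direct set of size at least $|D|/8$.
\end{lemma}

\begin{proof}
Write $r_g=\max I_g$ and $r'_g=\max I'_g$. Call a gap $g\in D$ \emph{first} if it is the smallest element of $I_g\cap D$, and \emph{last} if it is the largest. We halve $D$ three times.

\begin{claim}\label{cl:first}
At least half of the gaps of $D$ are first, or at least half are last.
\end{claim}

\begin{proof}
Let $h\in D$ be a gap that is not first, and let $g$ be its predecessor in $D$. Then $g\in I_h$, so $I_g$ lies to the left of $h$ by Observation~\ref{ob:nest}. Hence $g$ is last. Distinct gaps have distinct predecessors, so there are at least as many last gaps as gaps that are not first.
\end{proof}

Reversing the numbering of the points preserves consistency, and exchanges first and last gaps. We may therefore assume that the set $X$ of first gaps has size at least $|D|/2$.

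\begin{claim}\label{cl:color}
There is a set $Y\subseteq X$ with $|Y|\ge|X|/2$ such that, for all $g<h$ in $Y$, either $h\in I'_g$ or $I'_g\cap I_h=\emptyset$.
\end{claim}

\begin{proof}
For $g\in X$, let $s(g)$ be the smallest element of $X$ greater than $r'_g$, if there is one. As $s(g)>g$, we can color $X$ from right to left with two colors so that $g$ and $s(g)$ always receive different colors. Let $Y$ be a largest color class.

Take $g<h$ in $Y$ with $h\notin I'_g$. Then $h>r'_g$, so $s(g)$ exists and $s(g)\le h$. The colors of $s(g)$ and $h$ differ, so $s(g)<h$. Since $h$ is first, $I_h$ lies to the right of $s(g)$, whereas $I'_g$ lies to its left.
\end{proof}

\begin{claim}\label{cl:order}
The sets $S_1=\{g\in Y: r_g\le r'_g\}$ and $S_2=\{g\in Y: r_g>r'_g\}$ are both direct.
\end{claim}

\begin{proof}
Order $S_1$ from left to right, and let $g<h$ in $S_1$. If $h\notin I'_g$, then $I'_g$ and $I_h$ are disjoint by Claim~\ref{cl:color}. If $h\in I'_g$, Observation~\ref{ob:nest} gives $I'_h\subseteq I'_g$, so $r_h\le r'_h\le r'_g$. Moreover $I_h$ lies to the right of $g$, because $h$ is first. Thus
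\[
I_h\subseteq[g+1,r'_g]\subseteq I'_g\setminus\{g\}.
\]

Order $S_2$ by increasing $r'_g$, breaking ties from right to left, and let $g\prec h$ in $S_2$. If $g<h$, then $r'_g<r'_h$, so $h\notin I'_g$ by Observation~\ref{ob:nest}. Again $I'_g$ and $I_h$ are disjoint by Claim~\ref{cl:color}. If $g>h$, then $h<g\le r'_g\le r'_h$, so $g\in I'_h$, and $I'_g$ lies to the right of $h$ by Observation~\ref{ob:nest}. As $r'_h<r_h$, we get
\[
I'_g\subseteq[h+1,r'_h]\subseteq I_h\setminus\{h\}.
\]
In every case, $I'_g$ and $I_h$ are consistent.
\end{proof}

The larger of $S_1$ and $S_2$ has size at least $|Y|/2\ge|X|/4\ge|D|/8$.
\end{proof}

\subsection{Counting the flips}\label{sec:count}

\mainthm*

\begin{proof}
Suppose that the statement fails, and let $T,T'$ be a minimal counterexample. Then $T\ne T'$, so $n\ge3$. Some border edge is missing from $T$, since $T$ has no cycle. Number the points so that this edge is $p_1p_n$, and take codes $(I_g)$ and $(I'_g)$ of the two trees by Lemma~\ref{lem:code}.

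By Lemma~\ref{lem:chord}, every common edge is a singleton $\{g\}$, and its label is necessarily $g$ in both codes. The common edges are therefore exactly the edges $I_g$ with $g\notin D$, and $|D|=\delta(T,T')$. Lemmas~\ref{lem:park} and~\ref{lem:eighth} now give a flip sequence from $T$ to $T'$ that removes no common edge and has length at most
\[
2|D|-\tfrac18|D|=\tfrac{15}8\,\delta(T,T'),
\]
a contradiction. The bound in terms of $n$ follows from $\delta(T,T')\le n-1$.
\end{proof}

\end{document}
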